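\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Nich}{\mathfrak{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\ad}{ad}
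\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}

\title{Poincar\'e Series and Forms of Maximal Degree for\\
Bicovariant Differential Calculi on Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the bicovariant differential calculi on $\mathcal O(G_q)$, $q$ not a root
of unity, Woronowicz' external algebra of left-invariant forms is shown to have
the graded character of the enveloping algebra of an explicit Lie superalgebra
which does not depend on $q$. For simple $G$ it follows that, apart from
one-dimensional summands, only the $N^2$-dimensional calculi on
$\mathrm{SL}_q(N)$ have a form of maximal degree. Three further families have
intermediate growth, and their Poincar\'e series are infinite products. All
other calculi grow exponentially. One conjecture of Heckenberger and Sch\"uler
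is proved and another is disproved. For transcendental $q$ the de Rham
cohomology of $\mathrm{SO}_q(N)$ and $\mathrm{Sp}_q(N)$ is computed.
\end{abstract}

\section{Introduction}

Woronowicz \cite{Wo} attached to every bicovariant first order differential
calculus an external algebra, defined by antisymmetrizers in which a braiding
$\sigma$ takes the place of the flip. Its left-invariant part $\Lambda$
corresponds to the Grassmann algebra of the cotangent space, but it can be much
larger. Heckenberger \cite[Theorem 5.1 and Corollary 5.1]{He} proved, in the
presence of a left-covariant $\sigma$-metric, that $\Lambda$ either has a form
of maximal degree, unique up to a scalar, or is infinite dimensional. His Hodge
operators are defined in the first case only. This alternative is now a
standard fact about Nichols algebras, for which no metric is needed
\cite{HSchn}. It does not tell which of the two cases occurs.

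For $q$-deformed simple groups we know of two families for which this has been
decided, both with $q$ transcendental. For the $N^2$-dimensional calculi on
$\mathrm{SL}_q(N)$, Sch\"uler \cite{Sch} found the Poincar\'e series
$(1+t)^{N^2}$. For those on $\mathrm O_q(N)$, Heckenberger and Sch\"uler
\cite{HS1} showed that $\dim\Lambda=\infty$. They conjectured the same for
$\mathrm{Sp}_q(N)$, and also that in both series $\Lambda$ is defined by its
quadratic relations. Later they used Laplace--Beltrami operators to reduce the
de Rham cohomology to the complex of biinvariant forms \cite{HS2}. Outside type
A they obtained the first terms of this cohomology by computer.

The purpose of this paper is to decide the alternative, and to measure the size
of $\Lambda$, for all simple groups, all the calculi of the Baumann--Schmitt
classification \cite{BS}, and all $q$ which are not roots of unity. We attach to
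a calculus a graded Lie superalgebra $\n$, independent of $q$, and prove that
$\Lambda$ has the graded character of $U(\n)$ (Theorem \ref{t-char}). This leads
to a trichotomy (Theorem \ref{t-main}). Up to one-dimensional summands,
$\Lambda$ is finite dimensional only in Sch\"uler's case. For three families
$\n$ is the positive part of a loop algebra of $\mathfrak{psl}(N|N)$, and the
Poincar\'e series is an explicit product. In all remaining cases
$\dim\Lambda^k\ge2^{\lfloor k/2\rfloor}$.

Two of our tools have a history. The reduction to diagonal braidings is due to
Rosso \cite{Ro} and Ufer \cite{Uf}. The comparison of quantum and classical
contravariant forms by hypergeometric integrals goes back to Schechtman and
Varchenko \cite{SV,Va2}; see \cite{KhS,KhV} for $D$-module versions and
\cite{EK,Ge} for a formal parameter. We need such a comparison with odd
generators, for an arbitrary symmetric matrix, and at every $q$ which is not a
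root of unity. We therefore give a direct proof, based on a Gaussian variant of
the twisted period relations \cite{CM}.

Section \ref{s-calc} describes the calculi and the Lie superalgebra $\n$.
Section \ref{s-int} contains the integral formula, from which the character of
$\Lambda$ is derived in Section \ref{s-char}. In Section \ref{s-max} we prove the
trichotomy and settle the two conjectures (Corollary \ref{c-conj}). In Section
\ref{s-dR} the de Rham cohomology of $\mathrm{SO}_q(N)$ and $\mathrm{Sp}_q(N)$
is determined (Theorem \ref{t-dR}); there, and only there, our argument needs a
transcendental $q$. Roots of unity are not treated.

Throughout, $\g$ is a complex semisimple Lie algebra with simple roots
$\alpha_i$, $i\in I$, and $(\ ,\ )$ is the invariant form for which short roots
have square length $2$. We fix $\hbar\in\C\setminus\mathbb Q$ and put
$q^x=e^{\pi\ii\hbar x}$. The symbol $V_\lambda$ denotes the simple module of
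highest weight $\lambda$, over $\g$ or over $U_q(\g)$, and $\A=\mathcal O(G_q)$
is the Hopf algebra of matrix elements of the latter modules. Outer tensor
products are written $\boxtimes$. We write $\Nich(V)$ for the Nichols algebra of
a braided vector space, and $S(V)$ for the symmetric algebra of a super vector
space. For quantum groups and calculi we refer to \cite{KS}.

\section{Calculi and Lie Superalgebras}\label{s-calc}

Let $\mathbf r$ be the universal $r$-form of $\A$, $\bar{\mathbf r}$ its
convolution inverse, and $c$ the associated braiding. The left-invariant part of
a bicovariant bimodule is a Yetter--Drinfeld module, with braiding
$\sigma(\rho\otimes\rho')=\rho'_{(0)}\otimes\rho\triangleleft\rho'_{(1)}$. Each
comodule $V$ gives two Yetter--Drinfeld modules $V^+$ and $V^-$, with the actions
\[
v\triangleleft a=v_{(0)}\mathbf r(v_{(1)},a)\qquad\text{and}\qquad
v\triangleleft a=v_{(0)}\bar{\mathbf r}(a,v_{(1)}).
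\]
For a character $\zeta$ of the weight lattice modulo the root lattice let
$\C_\zeta$ be the one-dimensional Yetter--Drinfeld module with trivial coaction
on which the matrix elements $v^i_j$ of $V_\lambda$ act by
$\zeta(\lambda)\delta^i_j$.

Fix finitely many distinct pairs $(\lambda_s,\zeta_s)\ne(0,1)$, $s\in\Sigma$, and
put $V_s=V_{\lambda_s}$. We study the calculus $\Gamma$ with left-invariant part
\begin{equation}\label{e-calc}
\Lambda^1=\bigoplus_{s\in\Sigma}V_s^+\otimes(V_s^*)^-\otimes\C_{\zeta_s}.
\end{equation}
Its differential is the graded commutator with the sum $\eta$ of the canonical
invariant elements of the summands. A summand with $\zeta_s=1$ is the bimodule
$\Gamma_+$ of \cite[Section 3]{He}. For generic $q$ every finite dimensional
bicovariant first order calculus on $\A$ has the form \eqref{e-calc} by
\cite{BS}; see \cite{Lee} for real $q$.

With Woronowicz' antisymmetrizers $A_k$ we set
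\[
\Lambda^k=(\Lambda^1)^{\otimes k}/\ker A_k,\qquad
\Lambda=\bigoplus_{k\ge0}\Lambda^k,\qquad
P_\Gamma(t)=\sum_{k\ge0}\dim\Lambda^k\,t^k .
\]
Thus $\Lambda$ is the Nichols algebra of $-\sigma$. The braiding $\sigma$ equals
$c$ on $V^+\otimes W^+$ and $c^{-1}$ on $V^-\otimes W^-$, and $\sigma^2=\id$ on
$V^+\otimes W^-$. The factors $\C_{\zeta_s}$ do not affect $\sigma$, because the
weights of $\Lambda^1$ lie in the root lattice. Moving all factors $V_s^+$ to the
left, as in \cite[Sections 2 and 4]{HS1}, we get an isomorphism of graded
comodules
\begin{equation}\label{e-Eq}
\Lambda\cong\Nich(E_q),\qquad
E_q=\bigoplus_{s\in\Sigma}V_s\boxtimes V_s^*\quad
\text{with the braiding }-c\boxtimes c^{-1}.
\end{equation}
Here $U_q(\g)\otimes U_q(\g)$-modules are restricted along the comultiplication.

Now we turn to the classical side. Equip $\fl_0=\g\oplus\g$ with the form
$\langle\ ,\ \rangle$ which is $(\ ,\ )$ on the first and $-(\ ,\ )$ on the
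second summand, and let $\xi_\nu,\xi^\nu$ be dual bases. Let
$\fl_1=E=\bigoplus_sV_s\boxtimes V_s^*$ and $\fl_{-1}=E^*$, both odd, and put
\begin{equation}\label{e-local}
[\varphi,x]=\sum_\nu\varphi(\xi_\nu x)\,\xi^\nu\qquad(\varphi\in E^*,\ x\in E).
\end{equation}
This is a local Lie superalgebra with an invariant form. By
\cite[Section 1.2]{Ka} it is the local part of a unique $\mathbb Z$-graded Lie
superalgebra $\fl=\bigoplus_k\fl_k$ which is generated by it and in which no
nonzero element of $\fl_{\pm k}$, $k\ge2$, commutes with $\fl_{\mp1}$. The form
extends to an invariant form on $\fl$ which pairs $\fl_k$ nondegenerately with
$\fl_{-k}$.

\begin{definition}
The \emph{Lie superalgebra of the calculus} $\Gamma$ is
$\n=\bigoplus_{k\ge1}\fl_k$.
\end{definition}

We shall relate $\n$ to a contragredient Lie superalgebra. Let $J$ be a finite
set with a parity function $p$, and let $b=(b_{jk})_{j,k\in J}$ be a symmetric
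matrix. Consider generators $e_j,f_j$ of parity $p(j)$ and commuting even
generators $h_j$ with the relations
\begin{equation}\label{e-contr}
[f_j,e_k]=\delta_{jk}h_j,\qquad[h_j,e_k]=b_{jk}e_k,\qquad[h_j,f_k]=-b_{jk}f_k.
\end{equation}
The $e_j$ generate a free Lie superalgebra. Its elements $u$ of degree $m\ge2$
with $[f_{j_2},[\dots[f_{j_m},u]\dots]]=0$ for all $j_2,\dots,j_m$ span an ideal
$\fr$. The quotient is denoted by $\n(b)$. It does not change when $b$ is
multiplied by a nonzero number. The definition has the following immediate
consequence.
\begin{itemize}
\item[$(*)$] Suppose that elements of some Lie superalgebra satisfy
\eqref{e-contr}, with all $e_j\ne0$, and that the subalgebra generated by the
$e_j$ is $\mathbb N_0^J$-graded in the natural way. Then this subalgebra maps
onto $\n(b)$. The map is bijective if no nonzero homogeneous element of degree at
least $2$ commutes with all $f_j$.
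\end{itemize}

Let $J=I\sqcup I'\sqcup\Sigma$, where $I'$ is a copy of $I$ and the odd indices
are those in $\Sigma$. Let $E_i,F_i$ be Chevalley generators of $\g$, let
$v_s\in V_s$ be a highest and $v_s^*\in V_s^*$ a lowest weight vector. The
elements
\[
e_i=(F_i,0),\qquad e_{i'}=(0,E_i),\qquad e_s=v_s\otimes v_s^*
\]
of $\fl$ have the weights $\gamma_i=(-\alpha_i,0)$, $\gamma_{i'}=(0,\alpha_i)$,
$\gamma_s=(\lambda_s,-\lambda_s)$. Let $\n_0\subset\fl_0$ be the subalgebra
generated by the $e_j$ with $j\in I\sqcup I'$.

\begin{lemma}\label{l-contr}
For the rational matrix $b_{jk}=\langle\gamma_j,\gamma_k\rangle$ we have
$\n_0\oplus\n\cong\n(b)$. For its restriction to $I\sqcup I'$ we obtain $\n_0$.
\end{lemma}

\begin{proof}
Let $f_i,f_{i'}$ be the opposite root vectors, and let $f_s\in E^*$ be the weight
vector dual to $e_s$ which vanishes on the other summands. After rescaling, they
satisfy \eqref{e-contr} with $h_j$ dual to $\gamma_j$. The $e_j$ generate
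$\n_0\oplus\n$, and the weights together with the $\mathbb Z^\Sigma$-grading of
$\fl$ give the $\mathbb N_0^J$-grading. Let $u\in\fl_k$ be a nonzero homogeneous
element of $\n_0\oplus\n$ which commutes with all $f_j$. Since $\g$ is
semisimple, $u\notin\n_0$. The subalgebra generated by the $f_j$ contains
$\fl_{-1}$, so $k=1$. Being killed by all $f_i$ and $f_{i'}$, the element $u$ is
a multiple of some $e_s$. Now apply $(*)$.
\end{proof}

\section{An Integral Formula}\label{s-int}

In this section $n\ge1$ is fixed and $a_{ij}=a_{ji}$, $1\le i\neq j\le n$, are
complex parameters. For $K\subset\{1,\dots,n\}$ let $a_K$ be the sum of the
$a_{ij}$ with $i<j$ in $K$. Let $\mathcal M_n$ be the vector space whose basis is
the set of orderings of $\{1,\dots,n\}$, and let $v(i)$ be the position of $i$ in
the ordering $v$. Define
\[
Q(v,w)=\prod e^{\pi\ii a_{ij}},
\]
where the product runs over the pairs $\{i,j\}$ which $v$ and $w$ order
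differently. This is the matrix of the quantum symmetrizer on multilinear words
for the braiding $e_i\otimes e_j\mapsto e^{\pi\ii a_{ij}}e_j\otimes e_i$.
Varchenko's determinant formula \cite{Va1} (see also
\cite[Theorem 3.1.3]{MS}) reads
\begin{equation}\label{e-det}
\det Q=\prod_{|K|\ge2}\bigl(1-e^{2\pi\ii a_K}\bigr)^{(|K|-2)!\,(n-|K|+1)!}.
\end{equation}

For the classical counterpart of $Q$ we use \eqref{e-contr} with $n$ even
indices and the matrix $(a_{ij})$, whose diagonal will play no role. For
$B\subset\{1,\dots,n\}$ let $\Lie_B$ be the part of the free Lie algebra which is
multilinear in the $e_i$, $i\in B$, and let $\fr_B=\fr\cap\Lie_B$. For an
ordering $w=(w_1,\dots,w_m)$ of $B$ put
\[
\ell_w=[e_{w_m},[\dots[e_{w_2},e_{w_1}]\dots]],\qquad
p_w(x)=\prod_{k=2}^m\frac1{x_{w_k}-x_{w_{k-1}}}.
\]
Fix $r\in B$. The $\ell_w$ with $w_1=r$ form a basis of $\Lie_B$. Define a
symmetric form $C_B$ on $\Lie_B$ and a $\Lie_B$-valued function $\cL_B$ by
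\begin{equation}\label{e-CB}
C_B(\ell_v,\ell_w)=\prod_{i\in B\setminus\{r\}}\ 
\sum_{\substack{j\text{ precedes }i\\ \text{in }v\text{ and in }w}}a_{ij},
\qquad\cL_B(x)=\sum_{w_1=r}p_w(x)\,\ell_w .
\end{equation}
We abbreviate $\omega_{ij}=a_{ij}/((x_i-x_j)(y_i-y_j))$. The next lemma is a form
of results in \cite{SV}.

\begin{lemma}\label{l-trees}
Neither $\cL_B$ nor $C_B$ depends on $r$. The radical of $C_B$ is $\fr_B$, and
\begin{equation}\label{e-trees}
C_B(\cL_B(x),\cL_B(y))=\sum_T\prod_{\{i,j\}\in T}\omega_{ij},
\end{equation}
where $T$ runs over the trees with vertex set $B$.
\end{lemma}

\begin{proof}
Root a tree $T$ at $r$, and let $i^-$ be the parent of $i$. Call $w$ compatible
with $T$ if $i^-$ precedes $i$ for all $i\ne r$. Then
\begin{equation}\label{e-ext}
\sum_{w\text{ compatible with }T}p_w(x)=\prod_{i\ne r}\frac1{x_i-x_{i^-}} .
\end{equation}
Indeed, inserting a new leaf $i$ between $w_k$ and $w_{k+1}$ multiplies $p_w$ by
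$(x_i-x_{w_k})^{-1}-(x_i-x_{w_{k+1}})^{-1}$, and inserting it at the end
multiplies $p_w$ by $(x_i-x_{w_m})^{-1}$. The sum over all positions after $i^-$
telescopes, and \eqref{e-ext} follows by induction.

Let $u$ be an ordering of $B$ with $u_k=r$. The word $e_{u_m}\cdots e_{u_1}$
occurs in $\ell_w$, $w_1=r$, precisely if $w$ is compatible with the path
$u_1,\dots,u_m$, and then with the sign $(-1)^{k-1}$. So \eqref{e-ext} gives
$\cL_B(x)=\sum_up_u(x)\,e_{u_m}\cdots e_{u_1}$, which does not involve $r$.

Expanding the product in \eqref{e-CB} amounts to choosing a parent for each
$i\ne r$. Hence $C_B(\ell_v,\ell_w)$ is the sum of $\prod_{i\neq r}a_{ii^-}$ over
the trees with which both $v$ and $w$ are compatible. Together with \eqref{e-ext}
this proves \eqref{e-trees}. The functions $p_w$ with $w_1=r$ are linearly
independent, as one sees by taking residues at $x_{w_2}=x_r$, $x_{w_3}=x_r$,
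and so on. So the values of $\cL_B$ span $\Lie_B$, and \eqref{e-trees} shows that
$C_B$ is independent of $r$.

Finally, for $i\ne w_1$ the bracket $[f_i,\ell_w]$ is obtained by deleting $i$
from $w$ and multiplying by the sum of the $a_{ij}$ with $j$ preceding $i$.
Therefore $[f_{v_2},[\dots[f_{v_m},u]\dots]]=C_B(\ell_v,u)\,e_r$ for $v_1=r$ and
$u\in\Lie_B$. Since $r$ is arbitrary, the radical is $\fr_B$.
\end{proof}

The multilinear part of the symmetric algebra of the free Lie algebra is
$\mathcal S_n=\bigoplus_\Pi\bigotimes_{B\in\Pi}\Lie_B$, where $\Pi$ runs over the
set partitions of $\{1,\dots,n\}$. It has dimension $n!$. Put
\[
C=\bigoplus_\Pi\bigotimes_{B\in\Pi}|B|\,C_B,\qquad
\cL(x)=\sum_\Pi\bigotimes_{B\in\Pi}\cL_B(x).
\]
By \eqref{e-trees}, $C(\cL(x),\cL(y))$ is the sum of $\prod\omega_{ij}$ over all
rooted spanning forests. With the standard basis vectors $\varepsilon_i$ of
$\C^n$, the matrix-tree theorem gives
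\begin{equation}\label{e-M}
C(\cL(x),\cL(y))=\det M,\qquad
M=1+\sum_{i<j}\omega_{ij}(\varepsilon_i-\varepsilon_j)
(\varepsilon_i-\varepsilon_j)^{\mathrm t}.
\end{equation}
We integrate this identity with the help of a weighted Cauchy formula of the kind
introduced in \cite{BA}.

\begin{lemma}\label{l-cauchy}
Let $D_i=2\,\partial/\partial\bar z_i$. Let $\Psi$ be a Schwartz function on
$\C^n$, and let $M$ be a smooth $n\times n$ matrix function which is bounded
together with each of its derivatives. If
\begin{equation}\label{e-hyp}
D_i\Psi=-\Psi\sum_jM_{ij}z_j\qquad\text{and}\qquad D_kM_{ij}=D_iM_{kj}
\end{equation}
for all $i,j,k$, then the Lebesgue integral of $\Psi\det M$ is $(2\pi)^n\Psi(0)$.
\end{lemma}

\begin{proof}
Let $N_i$ be the cofactor of $M_{in}$. The first equation gives
$\sum_iN_iD_i\Psi=-z_n\Psi\det M$. By the second, the wedge product of the forms
$\sum_iM_{ij}\dif\bar z_i$, $j<n$, is $\bar\partial$-closed, which means
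$\sum_iD_iN_i=0$. Hence
\[
\Psi\det M=-\frac1{z_n}\sum_iD_i(\Psi N_i).
\]
The function $1/z_n$ is locally integrable. The terms with $i<n$ have integral
zero by Fubini's theorem. Since $D_n(1/z_n)=2\pi\delta(z_n)$, the last term
contributes $2\pi$ times the integral of $\Psi N_n$ over $\{z_n=0\}$. There
\eqref{e-hyp} holds with $n-1$ in place of $n$, and we conclude by induction.
\end{proof}

For orderings $v,w$ consider the horizontal and the vertical contours
\[
\mathcal H_v=\{x\in\C^n\mid\operatorname{Im}x_i=v(i)\text{ for all }i\},\qquad
\mathcal V_w=\{y\in\C^n\mid\operatorname{Re}y_i=w(i)\text{ for all }i\}.
\]
On them we define, with principal branches,
\[
\Phi_v(x)=e^{-\sum x_i^2/2}\prod_{v(i)>v(j)}(x_i-x_j)^{a_{ij}},\qquad
\Phi'_w(y)=e^{\sum y_i^2/2}\prod_{w(i)>w(j)}(y_i-y_j)^{-a_{ij}}.
\]
Let $g,g':\mathcal M_n\to\mathcal S_n$ be the linear maps given by the Lebesgue
integrals
\[
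g(v)=\int_{\mathcal H_v}\Phi_v\cL,\qquad g'(w)=\int_{\mathcal V_w}\Phi'_w\cL .
\]
On the contours all differences of coordinates have modulus at least $1$, and the
exponential factors decay like Gaussians. Thus $g$ and $g'$ are entire functions
of the $a_{ij}$. They commute with every permutation of the indices which
preserves $(a_{ij})$.

\begin{proposition}\label{p-period}
We have $(2\pi)^nQ(v,w)=C(g(v),g'(w))$. If no $a_K$ is a nonzero integer, then
$g$ and $g'$ are invertible.
\end{proposition}

\begin{proof}
The map $(x,y)\mapsto z=x-y$ identifies $\mathcal H_v\times\mathcal V_w$ with
$\C^n$ and preserves the measure. Under it $D_i$ becomes
$\partial/\partial x_i+\partial/\partial y_i$. For $\Psi=\Phi_v(x)\Phi'_w(y)$ we
compute
\[
\frac{D_i\Psi}\Psi=-z_i+\sum_{j\ne i}a_{ij}
\Bigl(\frac1{x_i-x_j}-\frac1{y_i-y_j}\Bigr)
=-z_i-\sum_{j\ne i}\omega_{ij}(z_i-z_j).
\]
This is the first equation of \eqref{e-hyp} for the matrix \eqref{e-M}. The
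second one holds because $D_k\omega_{lm}$ is the $k$-th coordinate of
$\varepsilon_l-\varepsilon_m$ times a function independent of $k$. By
\eqref{e-M} and Lemma \ref{l-cauchy}, $C(g(v),g'(w))=(2\pi)^n\Psi(0)$.

The point $z=0$ is given by $x_i=y_i=w(i)+\ii v(i)$. Let $v(i)>v(j)$. If
$w(i)>w(j)$, the two factors of $\Psi(0)$ belonging to $\{i,j\}$ cancel.
Otherwise $x_i-x_j$ lies in the second quadrant, its argument exceeds that of
$y_j-y_i$ by $\pi$, and the two factors give $e^{\pi\ii a_{ij}}$. Hence
$\Psi(0)=Q(v,w)$.

Taking determinants in fixed bases, we obtain $\det Q=f\det C$, where the entire
function $f$ is a nonzero constant times $\det g\det g'$. Put
$H_n=1+\frac12+\dots+\frac1n$. The polynomial $\det C$ is homogeneous of degree
\[
\sum_\Pi(n-|\Pi|)\prod_{B\in\Pi}(|B|-1)!=n!\,(n-H_n),
\]
because $H_n$ is the mean number of cycles of a permutation of $n$ letters. By
\eqref{e-det} the order of vanishing of $\det Q$ at the origin is
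\[
\sum_{k=2}^n\binom nk(k-2)!\,(n-k+1)!
=n!\sum_{k=2}^n\Bigl(\frac n{k(k-1)}-\frac1k\Bigr)=n!\,(n-H_n).
\]
Therefore $f(0)\ne0$. The zero set of $f$ has pure codimension one and is
contained in the locally finite union of the hyperplanes $a_K=k$,
$k\in\mathbb Z$. So it is a union of some of these hyperplanes, and none of them
passes through the origin.
\end{proof}

\section{Poincar\'e Series}\label{s-char}

\begin{proposition}\label{p-diag}
Let $J$ be a finite set with a parity function $p$, and let $b$ be a symmetric
rational $J\times J$ matrix. Let $D$ be the vector space with basis $e_j$,
$j\in J$, and braiding
\[
e_j\otimes e_k\mapsto(-1)^{p(j)p(k)}q^{b_{jk}}\,e_k\otimes e_j .
\]
Then $\Nich(D)$ and $S(\n(b))$ have the same dimension in each degree
$\beta\in\mathbb N_0^J$.
\end{proposition}

\begin{proof}
Choose a map $\kappa:\{1,\dots,n\}\to J$ which takes each value $j$ exactly
$\beta_j$ times, and put $a_{ik}=\hbar\,b_{\kappa(i)\kappa(k)}$. Let $H$ be the
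group of permutations preserving $\kappa$, and let $\chi(h)$ be the sign of
$h\in H$ on the indices with odd image. Since $\hbar\notin\mathbb Q$, no $a_K$ is
a nonzero integer. By Proposition \ref{p-period}, $g$ induces an isomorphism of
$H$-modules
\begin{equation}\label{e-iso}
\mathcal M_n/\operatorname{rad}Q\;\cong\;\mathcal S_n/\operatorname{rad}C
=\bigoplus_\Pi\bigotimes_{B\in\Pi}\Lie_B/\fr_B ,
\end{equation}
where the equality comes from Lemma \ref{l-trees}.

Now substitute $e_{\kappa(i)}$ for the letter $i$, multiplying each word by the
sign of the order in which its odd letters appear. This identifies the degree
$\beta$ part of the tensor algebra of $D$ with the $\chi$-coinvariants of
$\mathcal M_n$. It intertwines the braidings, and hence the symmetrizers. The same
substitution turns Lie brackets into super brackets, and the iterated brackets
with the $f_i$ which define $\fr$ into their super versions. Since taking
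$\chi$-coinvariants is exact, those of the left hand side of \eqref{e-iso} are
$\Nich(D)_\beta$, and those of the right hand side are $S(\n(\hbar b))_\beta$.
Finally, $\n(\hbar b)=\n(b)$.
\end{proof}

\begin{theorem}\label{t-char}
Let $q$ not be a root of unity, and let $\Gamma$ be any calculus
\eqref{e-calc}. For each $k$ the comodule $\Lambda^k$ has the same character as
the part of degree $k$ of $S(\n)$, on which $\g\subset\g\oplus\g$ acts
diagonally. In particular,
\begin{equation}\label{e-P}
P_\Gamma(t)=\prod_{k\text{ odd}}(1+t^k)^{\dim\fl_k}
\prod_{k\ge2\text{ even}}(1-t^k)^{-\dim\fl_k},
\end{equation}
independently of $q$.
\end{theorem}

\begin{proof}
We use two results of Rosso \cite{Ro} and Ufer \cite[Sections 4 and 7]{Uf}.
First, a finite dimensional $U_q(\g)$-module is a Yetter--Drinfeld module with
braiding $c$ over the lower Borel part, and one with braiding $c^{-1}$ over the
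upper Borel part, both extended by the weight lattice. These Borel parts are
biproducts of Nichols algebras of diagonal type with group algebras. We take
their tensor product and adjoin $\mathbb Z/2$ for the sign. Then $E_q$ becomes a
Yetter--Drinfeld module, with the braiding \eqref{e-Eq}, over a biproduct
$\Nich(W)\#\C T$. Here $T$ is an abelian group, and $W$ has a basis $e_j$ of
weights $\gamma_j$, $j\in I\sqcup I'$.

Second, let a graded Yetter--Drinfeld module $Y$ over $\Nich(W)\#\C T$ be
generated by its part $X$ of degree one, and suppose that $X$ is precisely the
space of vectors whose coaction lies in $\C T\otimes Y$. Then the identity on
$W\oplus X$ extends to an isomorphism
$\Nich(Y)\#\Nich(W)\cong\Nich(W\oplus X)$. This applies to $Y=E_q$, with $X$
spanned by the vectors $e_s=v_s\otimes v_s^*$.

The Cartan part of $c^{\pm1}$ acts on vectors of weights $\mu,\nu$ by
$q^{\pm(\mu,\nu)}$. So $W\oplus X$ has the braiding of Proposition \ref{p-diag}
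for the matrix $b$ of Lemma \ref{l-contr}. Apply the proposition to $W$ and to
$W\oplus X$. For the $\mathbb N_0^J$-graded dimensions we get
\[
\ch\Nich(E_q)\cdot\ch S(\n_0)=\ch S(\n_0\oplus\n)=\ch S(\n)\cdot\ch S(\n_0),
\]
hence $\ch\Nich(E_q)=\ch S(\n)$. The $\mathbb N_0^J$-degree determines both $k$
and the weight. The assertion follows from \eqref{e-Eq}.
\end{proof}

\begin{remark}
For $\mathrm O_q(N)$ some eigenvalues of $A_3$ vanish at values of $q$ which are
not roots of unity, and it was suggested in \cite{HS1} that $\dim\Lambda^3$ may
change there. By the theorem the rank of $A_3$ stays the same. At such a value
$A_3$ fails to be diagonalizable.
\end{remark}

\section{Forms of Maximal Degree}\label{s-max}

Let $\Omega\in\g\otimes\g$ be the Casimir tensor, and let $\cas(\mu)$ be the value
of the Casimir element on $V_\mu$. If $\mu>\nu$ are dominant weights, then
\begin{equation}\label{e-mono}
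\cas(\mu)>\cas(\nu)\qquad\text{and}\qquad|\mu|>|\nu|.
\end{equation}
By a \emph{square} we mean one of the $\g$-modules $\Sym^2V_s$, $\Alt^2V_s$ or
$V_s\otimes V_{s'}$, $s\ne s'$. On $E\otimes E$ we have the operator
$\Theta=\sum_\nu\xi_\nu\otimes\xi^\nu=\Omega\boxtimes1-1\boxtimes\Omega$.

\begin{lemma}\label{l-two}
The simple constituents of $\fl_2$ are the modules $V_\mu\boxtimes V_\nu^*$ such
that $V_\mu$ and $V_\nu$ occur in the same square and $\cas(\mu)\ne\cas(\nu)$.
\end{lemma}

\begin{proof}
By \eqref{e-local},
$[\varphi,[x,y]]=(\varphi\otimes\id)\Theta(x\otimes y+y\otimes x)$ for
$x,y\in E$. Hence $\fl_2\cong\Theta(\Sym^2E)$. The module $\Sym^2E$ is the direct
sum of the modules $Z\boxtimes Z^*$ over all squares $Z$, and $\Theta$ acts on
$V_\mu\boxtimes V_\nu^*\subset Z\boxtimes Z^*$ by $\frac12(\cas(\mu)-\cas(\nu))$.
\end{proof}

\begin{lemma}\label{l-free}
Suppose that some square contains $V_\mu$ and $V_\nu$, where $\mu,\nu\ne0$,
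$\cas(\mu)\ne\cas(\nu)$ and $|\mu|\ne|\nu|$. Then
$\dim\Lambda^k\ge2^{\lfloor k/2\rfloor}$ for all $k$.
\end{lemma}

\begin{proof}
Assume $|\mu|>|\nu|$, and choose a simple root $\alpha$ with $(\nu,\alpha)>0$. Let
$e_1\in\fl_0$ be a root vector of weight $(0,\alpha)$ and $f_1$ an opposite one.
By Lemma \ref{l-two} there is a submodule $V_\mu\boxtimes V_\nu^*\subset\fl_2$.
Let $e_2$ be its vector of weight $(\mu,-\nu)$. Let $f_2\in\fl_{-2}$ be a weight
vector which pairs nontrivially with $e_2$ and is orthogonal to a complementary
submodule. By the invariance of the form, these even elements satisfy
\eqref{e-contr} after rescaling, with
\[
-b=\begin{pmatrix}(\alpha,\alpha)&-(\nu,\alpha)\\
-(\nu,\alpha)&|\nu|^2-|\mu|^2\end{pmatrix}.
\]
This is the matrix of a generalized Kac--Moody algebra with one real and one
imaginary simple root. By \cite{Bo}, $\n(b)$ is defined by the single relation
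$(\ad e_1)^{m+1}e_2=0$, where $m=2(\nu,\alpha)/(\alpha,\alpha)\ge1$. By Lazard
elimination (cf.\ \cite{Ju}) the elements $(\ad e_1)^je_2$, $0\le j\le m$,
generate a free Lie subalgebra of $\n(b)$. By $(*)$ the elements $e_2$ and
$[e_1,e_2]$ of $\fl_2$ generate a free Lie subalgebra of $\n$. The claim follows
from the Poincar\'e--Birkhoff--Witt theorem and \eqref{e-P}; for odd $k$ we use
one additional factor from $\fl_1$.
\end{proof}

Next we identify $\fl$ in three families. Let $V$ have dimension $N\ge2$. We write
the elements of $\mathfrak p=\mathfrak{psl}(N|N)$ as block matrices with entries
in $\operatorname{End}V$. If $V$ carries a nondegenerate symmetric
($\epsilon=1$) or skew ($\epsilon=-1$) bilinear form, let $X^\dagger$ denote the
adjoint of $X$ and $\fm$ the space of traceless selfadjoint endomorphisms. In this
case $\mathfrak p$ has the automorphism
\[
\vartheta\begin{pmatrix}X&Y\\Z&W\end{pmatrix}
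=\begin{pmatrix}-X^\dagger&Z^\dagger\\-Y^\dagger&-W^\dagger\end{pmatrix}
\]
of order four, which preserves the supertrace form. With
$\g=\{X\mid X^\dagger=-X\}$, its eigenspaces $\mathfrak p_k$ for the eigenvalues
$\ii^k$ are
\begin{equation}\label{e-eig}
\mathfrak p_0=\g\oplus\g,\qquad\mathfrak p_2=\fm\oplus\fm,\qquad
\mathfrak p_{\pm1}=\Bigl\{\begin{pmatrix}0&Y\\\pm\ii Y^\dagger&0\end{pmatrix}
\Bigm|Y\in\operatorname{End}V\Bigr\}.
\end{equation}

\begin{proposition}\label{p-loop}
{\rm(i)} Let $\g=\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$, $N\ge3$, and let
$\Gamma$ have the single summand given by $V$. Then $\fl$ is the loop algebra with
$\fl_k=\mathfrak p_{k\bmod4}$, and
\begin{equation}\label{e-BCD}
P_\Gamma(t)=\prod_{j\ge1}\frac{(1+t^{2j-1})^{N^2}}
{(1-t^{4j-2})^{N^2+\epsilon N-2}\,(1-t^{4j})^{N^2-\epsilon N}} .
\end{equation}
{\rm(ii)} Let $\g=\mathfrak{sl}(V)$, and let $\Gamma$ have two summands, given by
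$V$ and $V^*$. Then $\fl$ is the loop algebra in which $\fl_k$ is the even or odd
part of $\mathfrak p$ according to the parity of $k$, and
\begin{equation}\label{e-AA}
P_\Gamma(t)=\prod_{j\ge1}\frac{(1+t^{2j-1})^{2N^2}}{(1-t^{2j})^{2N^2-2}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $L=\bigoplus_kL_k$ be the loop algebra in question. In both cases
$L_0=\g\oplus\g$ and $L_1\cong E$. The supertrace form pairs $L_k$ nondegenerately
with $L_{-k}$, and on $L_0$ it is a nonzero multiple of $\langle\ ,\ \rangle$. Its
invariance determines the bracket of $L_{-1}$ with $L_1$. So $L$ has the same
local part as $\fl$.

We claim that no nonzero element of any $L_k$ commutes with $L_1$, or with
$L_{-1}$. An even element $(X,W)$ acts on the upper right block by
$Y\mapsto XY-YW$, and this block is arbitrary in $L_{\pm1}$. If the action is
zero, then $X=W$ is scalar, so the element is zero in $\mathfrak p$. An odd
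element of $L_k$ which commutes with $L_{\pm1}$ is orthogonal to
$[L_{\pm1},L_{-k\mp1}]$, and this space is all of $L_{-k}$. In case (i) it is a
nonzero submodule of a simple $L_0$-module, since $\fm\ne0$. In case (ii) the even
part of $\mathfrak p$ acts on the odd part without trivial constituents. The claim
follows.

The orthogonal complement of $[L_{\pm1},L_k]$ in $L_{-k\mp1}$ commutes with
$L_{\pm1}$, so it is zero. Hence $L$ is generated by its local part, and
$L\cong\fl$. The products follow from \eqref{e-P}, since in case (i)
$2\dim\g=N^2-\epsilon N$ and $2\dim\fm=N^2+\epsilon N-2$.
\end{proof}

We can now decide the alternative of \cite{He}. In the statement
$\g=\mathfrak{so}(V_s)$ means that $\g$ is mapped isomorphically onto this algebra,
so that low rank isomorphisms and triality are included.

\begin{theorem}\label{t-main}
Let $\g$ be simple, let $q$ not be a root of unity, and let $\Gamma$ be any
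calculus \eqref{e-calc}. Let $\Sigma'$ be the set of $s$ with $\lambda_s\ne0$,
and put $m=|\Sigma\setminus\Sigma'|$.
\begin{itemize}
\item[\rm(i)] If $\Sigma'$ is empty, or if $\Sigma'=\{s\}$ and
$\g=\mathfrak{sl}(V_s)$, then $P_\Gamma(t)=(1+t)^{\dim\Lambda^1}$.
\item[\rm(ii)] If $\Sigma'=\{s\}$, $N=\dim V_s\ge3$ and $\g=\mathfrak{so}(V_s)$ or
$\mathfrak{sp}(V_s)$, then $P_\Gamma(t)$ is $(1+t)^m$ times the product
\eqref{e-BCD}. If $\Sigma'=\{s,s'\}$ has two elements, $\g=\mathfrak{sl}(V_s)$ and
$V_{s'}\cong V_s^*$, then it is $(1+t)^m$ times the product \eqref{e-AA}.
\item[\rm(iii)] In all other cases $\dim\Lambda^k\ge2^{\lfloor k/2\rfloor}$ for
every $k$.
\end{itemize}
In particular, a nonzero form of maximal degree exists precisely in case
{\rm(i)}.
\end{theorem}

\begin{proof}
A summand with $\lambda_s=0$ adds one central element to each of $\fl_1$ and
$\fl_{-1}$, and so contributes a factor $1+t$. We may therefore assume
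$\Sigma'=\Sigma\neq\emptyset$. In case (i) the two squares are simple. Then
$\fl_2=0$ by Lemma \ref{l-two}, so $\n=\fl_1$, and \eqref{e-P} gives the claim.
Case (ii) is Proposition \ref{p-loop}.

It remains to show that we are in case (i) or (ii) whenever Lemma \ref{l-free}
does not apply. So we assume:
\begin{itemize}
\item[$(**)$] if $\mu,\nu$ are nonzero highest weights of one square, then
$\cas(\mu)=\cas(\nu)$ or $|\mu|=|\nu|$.
\end{itemize}
By \eqref{e-mono}, distinct nonzero highest weights of one square are then
incomparable.

\emph{One summand.} Let $V=V_\lambda$ be one of the $V_s$, and put
$m_i=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$. The only nonzero highest weight of
$\Sym^2V$ is $2\lambda$. If some $m_i\ge2$, then $2\lambda-2\alpha_i$ is a highest
weight of $\Sym^2V$, so $\lambda=\alpha_i$. A simple root is dominant only in rank
one. Hence $\dim V=3$ and $\g=\mathfrak{so}(V)$.

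Now let all $m_i\le1$. The weights $2\lambda-\alpha_i$ with $m_i=1$ are highest
weights of $\Alt^2V$, and every weight of $\Alt^2V$ is less than or equal to one
of them. So there are no other nonzero highest weights. Moreover,
\[
\cas(2\lambda-\alpha_i)=\cas(2\lambda)-2(\alpha_i,\alpha_i),\qquad
|2\lambda-\alpha_i|^2=4|\lambda|^2-(\alpha_i,\alpha_i).
\]
By $(**)$ all nonzero highest weights of $\Alt^2V$ have the same Casimir value.
Thus $\Omega$ acts on $V\otimes V$ as a linear combination of the identity, the
flip and the projection onto the invariants. The space of invariants is
one-dimensional if $V$ has an invariant bilinear form, and zero otherwise. It
follows that the map
\[
\operatorname{End}V\to\operatorname{End}V,\qquad
X\mapsto\tr_1\bigl(\Omega\,(X\otimes1)\bigr)
\]
has the shape $X\mapsto k_1\tr(X)1+k_2X+k_3X^\dagger$, where the last term is
absent if there is no invariant form. On the other hand, this map is a nonzero
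multiple of a projection onto $\g$. If there is no form, it is scalar on
$\mathfrak{sl}(V)\supset\g$, so $\g=\mathfrak{sl}(V)$. If there is a form, it is
scalar on $\{X\mid X^\dagger=-X\}\supset\g$, so $\g=\mathfrak{so}(V)$ or
$\mathfrak{sp}(V)$. As $\mathfrak{sp}_2=\mathfrak{sl}_2$, this settles the case
$|\Sigma|=1$.

\emph{Several summands.} Let $s\ne s'$. The only nonzero highest weight of
$V_s\otimes V_{s'}$ is $\lambda_s+\lambda_{s'}$, and it occurs once. The operator
$\Omega$ on this module is nonzero and traceless, hence not scalar. So there is a
trivial constituent, that is, $V_{s'}\cong V_s^*$. Then $\mathfrak{sl}(V_s)$ is a
simple $\g$-module, and $\g=\mathfrak{sl}(V_s)$. If there were three summands,
they would be pairwise dual. This would force $\g=\mathfrak{sl}_2$ and three pairs
$(\lambda_s,\zeta_s)$ with the same weight. But $\mathfrak{sl}_2$ has only two
characters $\zeta$.
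\end{proof}

\begin{remark}
In case (ii) the product formulas show that $\log\sum_{j\le k}\dim\Lambda^j$ is of
order $\sqrt k$, as for the partition function. Hence $\Lambda$ is either finite
dimensional or grows faster than any polynomial. The three families correspond to
affine members of van de Leur's list \cite{vdL} of contragredient Lie
superalgebras of finite growth, which we did not use.
\end{remark}

The left-invariant external algebra of an $N^2$-dimensional calculus on
$\mathrm O_q(N)$ or $\mathrm{Sp}_q(N)$ depends only on the braiding, so it is the
algebra of Proposition \ref{p-loop}(i). This answers the two conjectures at the end
of \cite{HS1}.

\begin{corollary}\label{c-conj}
{\rm(i)} For the $N^2$-dimensional calculi on $\mathrm{Sp}_q(N)$, $N\ge4$, $q$ not
a root of unity, $\Lambda$ is infinite dimensional.

{\rm(ii)} For the nine-dimensional calculi on $\mathrm O_q(3)$, $q$ transcendental,
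the ideal $\bigoplus_k\ker A_k$ is not generated by $\ker(1-\sigma)$.
\end{corollary}

\begin{proof}
Assertion (i) is clear from \eqref{e-BCD}. For $N=3$ and $\epsilon=1$ this product
begins
\[
1+9t+46t^2+183t^3+628t^4+1938t^5+5513t^6+\cdots .
\]
For (ii) we rely on the computer calculation published in \cite[Section 5]{HS1}.
According to it, the quotient of the tensor algebra by the ideal generated by
$\ker(1-\sigma)$ has the dimensions $1,9,46,183,628,1938,5514$ in degrees
$0,\dots,6$. The two algebras thus agree up to degree five and differ in degree
six.
\end{proof}

\begin{remark}
The identity matrix has $\vartheta$-eigenvalue $-1$. So $\mathfrak{sl}(N|N)$
provides a one-dimensional central extension of $\n$ in degree six, which matches
the difference just found. We expect a relation of degree six in $\Lambda$ for all
$N\ge3$, but do not prove this.
\end{remark}

\section{De Rham Cohomology of $\mathrm{SO}_q(N)$ and $\mathrm{Sp}_q(N)$}
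\label{s-dR}

In this section $q$ is transcendental, and $\g$, $V$ and $\Gamma$ are as in
Proposition \ref{p-loop}(i). The biinvariant forms are the $U_q(\g)$-invariants of
$\Lambda$. They form a complex $\Lambda_{\mathrm{inv}}$ with
$\dif\rho=\eta\rho-(-1)^k\rho\eta$ in degree $k$. By \cite[Theorem 3.1(a)]{HS2},
its cohomology is the de Rham cohomology of the $N^2$-dimensional calculi on
$\mathrm{SO}_q(N)$ and $\mathrm{Sp}_q(N)$.

The complex is defined over the rational functions in a root of $q$. To compute
the dimensions of its cohomology we may therefore put $q=e^h$ with a formal
parameter $h$. Let $R=\C[[h]]$ and $E_R=(V\otimes V^*)[[h]]$. Let
$K_k\subset E_R^{\otimes k}$ be the kernel of $A_k$, and put
$\Lambda_R=\bigoplus_kE_R^{\otimes k}/K_k$. This is a braided Hopf algebra whose
graded parts are free $R$-modules.

\begin{lemma}\label{l-limit}
The identity of $E$ extends to an isomorphism of super Hopf algebras
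$\Lambda_R/h\Lambda_R\cong U(\n)$.
\end{lemma}

\begin{proof}
Modulo $h$ the braiding $\sigma$ is the flip. So $\Lambda_R/h\Lambda_R$ is a super
Hopf algebra generated by the odd primitive elements $E$. It is therefore the
enveloping algebra of a quotient $\n'$ of the free Lie superalgebra on $E$. By
\eqref{e-P}, $\n'$ and $\n$ have the same graded dimension, and it suffices to show
that $\n'$ maps onto $\n$.

The antisymmetrizers $A_k^\pm$ of $\sigma^{\pm1}$ have the same kernel, and
\[
A_k^\pm=(\id\otimes A_{k-1}^\pm)B_k^\pm,\qquad
B_k^\pm=\sum_{j=1}^k(-1)^{j-1}\sigma_{12}^{\pm1}\cdots\sigma_{j-1,j}^{\pm1};
\]
see \cite[Section 4]{He}. Hence $(B_k^+-B_k^-)/2h$ maps $K_k$ into
$E_R\otimes K_{k-1}$. We have $\sigma^2\equiv1+2h\Theta$ modulo $h^2$. Reduce
modulo $h$ and apply $\varphi\in E^*$ to the first factor. By \eqref{e-local} we
find that the kernel of $T(E)\to U(\n')$ is stable under the operator
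\[
\partial_\varphi(x_1\cdots x_k)=\sum_j(-1)^{j-1}
\bigl([\varphi,x_j]\cdot(x_1\cdots x_{j-1})\bigr)\,x_{j+1}\cdots x_k ,
\]
where $\fl_0$ acts on $T(E)$ by derivations. On Lie elements $u$ of degree at
least two, $\partial_\varphi u=-[\varphi,u]$. To see this, expand $[\varphi,u]$ by
the Leibniz rule, move the factors from $\fl_0$ to the left, and compare the
components in $T(E)$. So the ideal defining $\n'$ is stable under $\ad\fl_{-1}$ and
is zero in degree one. It is then contained in the ideal defining $\n$.
\end{proof}

\begin{lemma}\label{l-Hn}
The cohomology of $(\n,\ad\eta)$ is the $\g$-module $\g\oplus\C$ in degree $1$, the
trivial module $\C$ in each odd degree greater than $1$, and zero in even degrees.
\end{lemma}

\begin{proof}
In \eqref{e-eig} the element $\eta\in\mathfrak p_1$ corresponds to $Y=1$. The map
$\ad\eta$ sends $Y\in\mathfrak p_{\pm1}$ to
$\ii\,(Y\pm Y^\dagger,Y\pm Y^\dagger)$, taken modulo scalars, and an even element
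$(X,W)$ to $Y=W-X$. Its kernels in the degrees $k\equiv1,2,3,0\pmod4$ are
$\g\oplus\C1$, the diagonal of $\fm\oplus\fm$, $\fm\oplus\C1$, and the diagonal of
$\g\oplus\g$. Its images in these degrees are $\g$ (but zero for $k=1$), the
diagonal of $\fm\oplus\fm$, $\fm$, and the diagonal of $\g\oplus\g$.
\end{proof}

\begin{theorem}\label{t-dR}
Let $q$ be transcendental, $N\ge3$, and let $d_1,\dots,d_r$ be the exponents of
$\g$. The de Rham cohomology of the $N^2$-dimensional calculi on
$\mathrm{SO}_q(N)$ and $\mathrm{Sp}_q(N)$ has the Poincar\'e series
\[
\prod_{i=1}^r(1+t^{2d_i+1})\prod_{j\ge1}(1+t^{2j-1}).
\]
\end{theorem}

\begin{proof}
We use the Bockstein spectral sequence in the manner of \cite{Br}. Let
$\mathcal C\subset\Lambda_R$ be the complex of invariants. It is a direct summand,
with equivariant projection $\pr$, and $\mathcal C/h\mathcal C=U(\n)^\g$ with the
differential $\ad\eta$ by Lemma \ref{l-limit}. The multiplication of $\mathcal C$
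is a chain map.

We claim that
$\delta=(\pr\otimes\pr)\Delta:\mathcal C\to\mathcal C\otimes\mathcal C$ is a chain
map too, where $\Delta$ is the comultiplication of $\Lambda_R$. The element $\eta$
is primitive, and $\pr$ commutes with left and right multiplication by $\eta$. For
all $\rho\in\Lambda_R$ the formula for $\sigma$ gives
\[
\sigma(\rho\otimes\eta)=\eta\otimes\rho,\qquad
(\pr\otimes\id)\sigma(\eta\otimes\rho)=\pr(\rho)\otimes\eta .
\]
Writing $\delta\rho=\rho'\otimes\rho''$, we obtain
\[
\delta(\eta\rho)=\eta\rho'\otimes\rho''+(-1)^{|\rho'|}\rho'\otimes\eta\rho'',\qquad
\delta(\rho\eta)=\rho'\otimes\rho''\eta+(-1)^{|\rho''|}\rho'\eta\otimes\rho'',
\]
and the claim follows.

In characteristic zero the cohomology of $U(\n)$ is, as a Hopf algebra, the
enveloping algebra of the cohomology of $\n$ \cite[Appendix B]{Qu}. By Lemma
\ref{l-Hn} the latter is purely odd, hence abelian. Taking invariants, we get
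\[
H(\mathcal C/h\mathcal C)=\bigl({\textstyle\bigwedge}\g\bigr)^\g\otimes
{\textstyle\bigwedge}(u_1,u_3,u_5,\dots),\qquad\deg u_k=k .
\]
By the theorem of Hopf, Koszul and Samelson \cite{Ko}, the first factor, with the
coproduct induced by $\delta$, is an exterior Hopf algebra on primitive elements of
degrees $2d_i+1$. So $H(\mathcal C/h\mathcal C)$ is generated by primitive
elements, and all its primitive elements have odd degree.

This Hopf algebra is the first page of the $h$-adic Bockstein spectral sequence of
$\mathcal C$. Suppose that some differential is nonzero, and consider the first
one. It has degree one, and it is a derivation and a coderivation of
$H(\mathcal C/h\mathcal C)$. It maps each generator to a primitive element of even
degree, that is, to zero. This is a contradiction. Hence $H(\mathcal C)$ is free
over $R$, with the Poincar\'e series of $H(\mathcal C/h\mathcal C)$.
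\end{proof}

\begin{remark}
The first product is the Poincar\'e polynomial of the classical group. The second
shows that the cohomology is infinite dimensional. For $N\ne4$ the series begins
$1+t+2t^3+2t^4$, in agreement with the computer calculation reported in
\cite[Section 3]{HS2}.
\end{remark}

\end{document}
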